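\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cok}{\mathrm{Cok}}
\DeclareMathOperator{\MP}{mp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Homotopy Spheres of Maximal Morse Perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

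\begin{abstract}
The Morse perfection of a homotopy $n$-sphere is at most $n$, and Wrazidlo has bounded it from below by means of standard special generic maps.
We show for all $n\geq 7$ that it equals $n$ if and only if the homotopy sphere has odd order.
We also show that Morse perfection filters the group of homotopy spheres by subgroups, and that doubling raises the filtration below the last step.
This sharpens Wrazidlo's bound, and shows that no exotic sphere of odd order attains it.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{special generic function} is a Morse function that has only maxima and minima.
Every homotopy sphere $\Sigma^n$ of dimension $n\geq 7$ carries one, so it takes families of such functions to tell homotopy spheres apart.
Following Weiss \cite{W}, the \emph{Morse perfection} $\MP(\Sigma)$ is the largest $k$ for which $\Sigma$ admits a smooth family of special generic functions $\eta_v$, $v\in S^k$, with $\eta_{-v}=-\eta_v$.
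It is at most $n$, and the height functions show that $\MP(S^n)=n$.

Weiss bounded $\MP(\Sigma)$ from below by the Gromoll filtration.
Wrazidlo refined this bound using the \emph{fold perfection}, the largest $p<n$ for which there is a special generic map $\Sigma\to\R^p$ with Stein factorization $D^p$.

\begin{theorem}[Wrazidlo \cite{Wr}]\label{wrazidlo}
Every homotopy sphere $\Sigma$ of dimension $n\geq7$ satisfies
\[
(\text{Gromoll filtration of }\Sigma)-1\leq(\text{fold perfection of }\Sigma)-1\leq \MP(\Sigma).
\]
\end{theorem}

See \cite{CSS,Wa} for computations of the Gromoll filtration.
Weiss also obtained upper bounds, from the signature of a parallelizable null-cobordism.

\begin{theorem}[Weiss \cite{W}]\label{weiss}
If a homotopy sphere $\Sigma$ of dimension $4m-1\geq7$ bounds a parallelizable manifold and has even order, then $\MP(\Sigma)<4m-1$.
\end{theorem}

These results leave the following open.

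\begin{problem}\label{problem}
Is the second inequality of Theorem \ref{wrazidlo} an equality?
Which homotopy $n$-spheres have Morse perfection $n$?
\end{problem}

Let $\Theta_n$ be the group of oriented homotopy $n$-spheres, and let $M^n_k\subset\Theta_n$ consist of those with $\MP\geq k$.
We answer both questions in all dimensions.

\begin{theorem}\label{main}
Let $n\geq7$.
\begin{enumerate}[$(i)$]
\item The sets $M^n_n\subset\dots\subset M^n_0=\Theta_n$ are subgroups, and $2M^n_k\subset M^n_{k+1}$ for $k\leq n-2$.
\item A homotopy $n$-sphere has Morse perfection $n$ if and only if it has odd order in $\Theta_n$.
\end{enumerate}
\end{theorem}

In particular $\MP(\Sigma)$ depends only on the $2$-primary component of $\Sigma$, and it detects whether that component is zero.
In \cite{Wr} the subgroup property was available for fold perfection but not for Morse perfection.
In the ``only if'' part of $(ii)$ we quote Theorem \ref{weiss} for the spheres that it covers.
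The new cases are the spheres that bound no parallelizable manifold, and the Kervaire spheres.

Section \ref{prelim} collects background.
Section \ref{sums} proves $(i)$ and the ``if'' part of $(ii)$ by obstruction theory.
Sections \ref{framed} and \ref{kervaire} treat the two new cases.
Both use Fuller's device \cite{F} of studying a map through cyclic permutations of its powers.
The resulting invariants are elementary versions of the cyclotomic trace of B\"okstedt, Hsiang and Madsen \cite{BHM}.
The idea of matching the symmetry $\eta_{-v}=-\eta_v$ with Poincar\'e duality is due to Weiss and Williams \cite{W,WW}.
The proof is completed in Section \ref{proof}, and Section \ref{applications} draws consequences for Theorem \ref{wrazidlo}.

\subsection*{Notation}
Throughout, $n\geq7$ and $\Sigma$ is an oriented homotopy $n$-sphere.
Homology and cohomology have coefficients in $\Z/2$ unless stated otherwise.
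We write $\Sph$ for the sphere spectrum, $Q=\Omega^\infty\Sigma^\infty$, and $\eta\in\pi_1^s$ for the Hopf element.
Equivariant spectra are genuine.
For $q=2^r\geq2$, let $C=C_q\subset SO(2)$ be the cyclic group generated by $\gamma=e^{2\pi i/q}$.
Let $\Gamma=\{\pm1\}$, with sign representation $\sigma$, and let $D=D_q=C_q\rtimes\Gamma\subset O(2)$ be the dihedral group.

\section{Preliminaries}\label{prelim}

\subsection{The space of special generic functions}\label{functions}
The special generic functions form an open subset $\cW(\Sigma)\subset C^\infty(\Sigma)$, on which $\Gamma$ acts freely.
Thus $\MP(\Sigma)\geq k$ if and only if there is a continuous $\Gamma$-map $S^k\to\cW(\Sigma)$.
Let $p_-(f)$ and $p_+(f)$ be the points where $f$ is minimal and maximal.
The map $(p_-,p_+)$ is a fibre bundle over the space of pairs of distinct points.
Identifying $\Sigma$ with $S^n$ by an orientation preserving homeomorphism, we obtain an equivariant fibration
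\[
\pi\colon\cW(\Sigma)\to S^n,\qquad \pi=(p_+-p_-)/\|p_+-p_-\|,
\]
whose fibres are equivalent to those of $(p_-,p_+)$.
Its quotient is a fibration $\xi(\Sigma)$ over $\RP^n$, well defined up to fibrewise weak equivalence.
The maps $\pi$ and $p_+$ are homotopic, since they are nowhere antipodal.

Let $\cC$ be the space of functions without critical points on $D^{n-1}\times[0,1]$ that agree with the last coordinate near the boundary.
By Cerf \cite{C}, $\cC$ is connected and weakly equivalent to the concordance group of $D^{n-1}$, so it is a simple space.
A \emph{box} for $f\in\cW(\Sigma)$ is an oriented embedding $D^{n-1}\times[0,1]\to\Sigma$ on which $f$ is an increasing affine function of the last coordinate.
Altering $f$ within a box gives a weak equivalence from $\cC$ to the fibre of $(p_-,p_+)$ through $f$.
Indeed, this fibre is equivalent to the concordance group of $S^{n-1}$, and both concordance groups map by equivalences to $\mathrm{Diff}(D^n)/O(n)$.

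Any two boxes for $f$ are isotopic.
Hence the $k$-th homotopy groups of the fibres of $\xi(\Sigma)$ form a local system $\mathcal A_k$ on $\RP^n$, with stalk $\pi_k\cC$, that does not depend on $\Sigma$.

\subsection{The cokernel of $J$}\label{cok}
By \cite{KM}, the framed bordism class embeds $\Theta_n/bP_{n+1}$ in $\pi_n^s/\operatorname{im}J$.
The group $bP_{n+1}$ is zero for even $n$.
For $n\equiv1\bmod4$ it is generated by the Kervaire sphere, which is standard if some closed framed $(n+1)$-manifold has Kervaire invariant one.

Let $SG$ be the $2$-localization of the degree one component of $QS^0$, and let $J$ be the fibre of $\psi^3-1$ on $BSO_{(2)}$.
We use Sullivan's splitting $SG\simeq J\times\Cok$, which has the following properties (see \cite[Chapter 5]{MM}, \cite{HS} and \cite{A}).
\begin{enumerate}[(J1)]
\item The $J$-homomorphism $SO\to SG$ factors through $J\times\ast$.
\item $\Cok$ is simply connected, and its reduced real and complex $2$-adic $K$-theories vanish.
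So every map from a finite power of $\Cok$ to $SG$ deforms into $\ast\times\Cok$.
\item $\pi_nSG$ is the direct sum of $\pi_n\Cok$, of $\operatorname{im}J$ and, if $n\equiv1,2\bmod8$, of a group of order two generated by Adams' element $\mu_n$.
\end{enumerate}

\begin{lemma}\label{mu}
If $x\in\pi_nSG$ and $\eta x$ maps to zero in $K_{n+1}(\Z)$, then $x$ lies in $\operatorname{im}J+\pi_n\Cok$.
\end{lemma}

\begin{proof}
Suppose that $x$ has a nonzero $\mu_n$-component.
By \cite{A} and (J2), $\eta x$ is detected in $KO_{n+1}$ if $n\equiv1\bmod 8$, and by the real $e$-invariant if $n\equiv2\bmod 8$.
The first invariant factors through $K_{n+1}(\Z)$ by way of $K(\Z)\to KO$.
The second does so by Quillen \cite{Q2}.
\end{proof}

\subsection{Circle transfers}
Let $G$ be $SO(2)$ or $O(2)$, and let $\omega_q$ be its two-dimensional representation of weight $q$.
The circle bundle $S(\omega_q)$ over $BG$ is $BC_q$ or $BD_q$, respectively.
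Dualizing $S(\omega_q)_+\to S^0\to S^{\omega_q}$ gives a cofibre sequence
\[
BG^{-\omega_q}\longrightarrow\Sigma^\infty BG_+\xrightarrow{\ t_q\ }R_q\longrightarrow\Sigma BG^{-\omega_q},
\]
with $R_q=\Sigma^{\infty-1}(BC_q)_+$ in the first case and $R_q=BD_q^{-\sigma}$ in the second.

\begin{lemma}\label{transfer}
Fix $m$. For all large $q=2^r$ the following hold.
\begin{enumerate}[$(a)$]
\item For $G=SO(2)$, the map $t_q$ is injective on the $2$-primary torsion of $\pi_m$.
\item For $G=O(2)$, the transfer $\pi_mR_q\to\pi_mR_2$ takes values in the image of $t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Squaring $S(\omega_q)\to S(\omega_{2q})$ induces a map from the sequence for $2q$ to that for $q$.
It is the identity on $\Sigma^\infty BG_+$ and the transfer on $R_{2q}$.
On $BG^{-\omega_{2q}}$ it has fibrewise degree two, so it vanishes in homology.
Thus $BG^{-\omega_q}\to BG^{-\omega_2}$ has Adams filtration at least $r-1$.
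For large $r$ its image in a given homotopy group therefore contains no nonzero $2$-primary torsion.
The same holds for the image of $BG^{-\omega_q}\to\Sigma^\infty BG_+$.
Both claims follow by exactness, since in $(b)$ the group $\pi_mR_2$ is a finite $2$-group.
\end{proof}

\section{Morse perfection of connected sums}\label{sums}

Let $h_v(x)=v\cdot x$ for $v,x\in S^n$.
Let $U\subset S^n$ be an open round ball smaller than a hemisphere.
Realize $\Sigma$ by changing the smooth structure of $S^n$ on a small closed ball in $U$, the \emph{core}.
Put
\[
E(\Sigma,U)=\{(v,f)\in S^n\times\cW(\Sigma)\mid f=h_v\text{ outside a compact subset of }U\}.
\]
Fix a smooth function $\beta$ that is $0$ near the core and $1$ outside a compact subset of $U$.
We topologize $E(\Sigma,U)$ as an open subset of $S^n\times C_c^\infty(U)$ by means of $(v,f)\mapsto(v,f-\beta h_v)$.

\begin{lemma}\label{localize}
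The projection $E(\Sigma,U)/\Gamma\to\RP^n$ is a Serre fibration that is fibrewise weakly equivalent to $\xi(\Sigma)$.
\end{lemma}

\begin{proof}
The space $E'=\{(v,f)\in S^n\times\cW(\Sigma)\mid v\cdot\pi(f)>0\}$ is a Serre fibration over $S^n$, equivariantly equivalent to $\pi$.
It contains $E=E(\Sigma,U)$, because $p_+(f)=v$ or $p_-(f)=-v$ for every $(v,f)\in E$.

We claim that $E_v\to E'_v$ is a weak equivalence for each $v$.
After an isotopy supported in $U$, the core lies inside a box for $h_v$ in $U$.
The $h$-cobordism theorem gives $f_0\in E_v$ equal to $h_v$ outside this box.
If $\pm v\notin U$, then $f_0|_U$ is a trivial $\R^{n-1}$-bundle over an open interval.
So $U$ is an increasing union of boxes, and the claim follows from Section \ref{functions}.

Otherwise we may assume $v\in U$.
Extend the gradient of $h_v$ over the box to a vector field $Z$ with $Zf_0=1-f_0^2$.
Its flow $\psi_t$ satisfies $f_0\psi_t=\rho_tf_0$ for a flow $\rho_t$ on $\R$.
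For $t\geq0$ it maps $U$ into itself, and it eventually carries each compact subset of $\Sigma\setminus\{-v\}$ into $U$.
The deformation $f\mapsto\rho_tf\psi_{-t}$ thus shows that $E_v$ is weakly equivalent to the space of all $f\in\cW(\Sigma)$ equal to $f_0$ near $-v$.
Germs of nondegenerate minima form a convex set, so this space is equivalent to $p_-^{-1}(-v)$, and hence to $E'_v$.
This proves the claim.

Let $\hat E$ be the space of paths $(f^t)_{t\in[0,1]}$ in fibres $E'_v$ with $f^0\in E_v$.
The endpoint map $\hat E\to E'$ has weakly contractible fibres by the claim.
It is a Serre microfibration, since a deformation $(v_s,g_s)$ of $(v,f^1)$ lifts for small $s$ to
\[
f^t+(1-t)\beta\,(h_{v_s}-h_v)+t(g_s-f^1).
\]
A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{W2}.
Hence $\hat E\to S^n$ is a Serre fibration, and so is its fibrewise retract $E\to S^n$.
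\end{proof}

Choose disjoint balls $U_1,U_2\subset U$.
Given $(v,f_i)\in E(\Sigma_i,U_i)$, consider the function on $\Sigma_1\#\Sigma_2$ that equals $f_i$ on $U_i$ and $h_v$ elsewhere.
It is special generic, because $f_i$ has as many critical points in $U_i$ as $h_v$ does.
This gives an equivariant map
\[
E(\Sigma_1,U_1)\times_{S^n}E(\Sigma_2,U_2)\to E(\Sigma_1\#\Sigma_2,U).
\]
Using a box in each $U_i$, we see that it induces addition on $\mathcal A_k$.
By Lemma \ref{localize} we can therefore add sections of $\xi(\Sigma_1)$ and $\xi(\Sigma_2)$ over any complex mapping to $\RP^n$, and obtain a section of $\xi(\Sigma_1\#\Sigma_2)$.
Obstruction classes and difference classes are additive.

\begin{proposition}\label{subgroups}
Theorem \ref{main}$(i)$ holds, and $M^n_n$ contains every element of odd order.
\end{proposition}

\begin{proof}
For $k<n$, every odd map $S^k\to S^n$ is equivariantly homotopic to the inclusion.
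So $\Sigma\in M^n_k$ if and only if $\xi(\Sigma)$ has a section over $\RP^k$.

Odd self-maps of $S^n$ are classified by their degree, which is odd.
For odd $\delta>0$, let $\phi_\delta\colon\RP^n\to\RP^n$ multiply the polar angle in the first two coordinates by $\delta$.
Precomposing with a reflection if necessary, we see that $\Sigma\in M^n_n$ if and only if some $\phi_\delta^*\xi(\Sigma)$ has a section.
Since $\phi_\delta\phi_{\delta'}=\phi_{\delta\delta'}$, every $M^n_k$ is closed under addition.
It is thus a subgroup of the finite group $\Theta_n$.

For $0<j<m$, the group $H^j(\RP^m;\mathcal A)$ is a cohomology group of $\Gamma$, so it is killed by $2$ for every local system $\mathcal A$.
Let $s$ be a section of $\xi(\Sigma)$ over $\RP^k$, where $k\leq n-2$.
The obstruction class of $s+s$ is $2o(s)=0\in H^{k+1}(\RP^n;\mathcal A_k)$.
Hence $2\Sigma\in M^n_{k+1}$.

Now let $\Sigma$ have odd order $\delta$, and choose $a\geq n$ with $2^a\equiv1\bmod\delta$.
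As $\Sigma=2^a\Sigma$, there is a section $s$ of $\xi(\Sigma)$ over $\RP^{n-1}$.
Then $\delta s$ is a section of $\xi(S^n)$ over $\RP^{n-1}$, which we compare with a global section $s_0$.
The successive obstructions to a homotopy over $\RP^{n-2}$ lie in $H^j(\RP^{n-1};\mathcal A_j)$ for $1\leq j\leq n-2$, and each is removed by doubling.
So $2^a\delta s$ and $2^as_0$ are homotopic over $\RP^{n-2}$.
It follows that
\[
\delta\cdot o(2^as)=o(2^as_0)=0\in H^n(\RP^n;\mathcal A_{n-1}).
\]
Here $2^as$ is again a section of $\xi(\Sigma)$.
The map $\phi_\delta$ preserves $\RP^{n-1}$ and has degree $\delta$ on the top cell.
Thus $\phi_\delta^*o(2^as)=0$, and $\phi_\delta^*\xi(\Sigma)$ has a section.
\end{proof}

\section{Morse perfection and framed bordism}\label{framed}

This section proves the following.

\begin{proposition}\label{coker}
If $\MP(\Sigma)=n$, then $\Sigma$ has odd order in $\Theta_n/bP_{n+1}$.
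\end{proposition}

Fix a family $\eta_v$, $v\in S^n$, and a stable framing of $\Sigma$ with bordism class $x_\Sigma\in\pi_n^s$.
The map $p(v)=p_+(\eta_v)$ is homotopic to an odd map, so its degree $\delta$ is odd.
We first convert the family into a smooth bundle.
Such bundles are the tubes of Waldhausen \cite{Wd}; see \cite{AG} for a related use of them for Lagrangian homotopy spheres.

\begin{lemma}\label{tube}
There is a smooth bundle $E\subset S^{n+1}\times\R^K$ of compact codimension zero submanifolds whose fibrewise suspension spectrum is $\Sph\vee\zeta$.
Here $\zeta$ is a bundle of even-dimensional spheres with stable clutching function $1+x\colon S^n\to QS^0$, where $x=\pm\delta x_\Sigma$.
\end{lemma}

\begin{proof}
Let $c_y\colon\Sigma\to S^{T_y\Sigma}$ be the collapse onto a small ball around $y$.
Using the framing, we regard $c_y$ as a stable map from $\Sigma_+\simeq S^0\vee S^n$ to $S^n$.
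Its composite with the stable fundamental class $(x_\Sigma,1)\colon S^n\to S^0\vee S^n$ is the class of the point $y$.
As $y$ varies this is the constant $1\in\pi^0(\Sigma)$.
The restrictions of the $c_y$ to $S^0$ form a map $\Sigma\to S^n$ of degree $\pm1$.
So their restrictions to $S^n$ form the class $1\pm x_\Sigma\in\pi^0(\Sigma)$.

By the parametrized Morse lemma and the gradient flow, $S^n\times\Sigma\to S^n$ is the union of two linear disc bundles $D(\tau')$ and $D(\tau)$, where $\tau=p^*T\Sigma$.
Both $\tau$ and $\tau'$ are stably trivial.
Multiply by $D^m$ with $m$ large, and identify $D(\tau')\times D^m$ with $D(\tau)\times D^m$ after rounding corners.
By general position, the attaching sphere $S(\tau)$ of the other handle is fibrewise isotopic to the standard one.
By uniqueness of tubular neighbourhoods, $S^n\times\Sigma\times D^m$ is then a linear $D^m$-bundle over $S(\tau\oplus\R)$.
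The framing identifies the latter with $S^n\times S^n$.
The $D^m$-bundle is stably trivial because $\Sigma$ is stably parallelizable, so it is trivial.

We obtain diffeomorphisms $\Sigma\times D^m\to S^n\times D^m$, depending on $v$, which as a family are homotopic to $c_{p(v)}$.
Use them to clutch a bundle over $S^{n+1}$.
Thicken it to a codimension zero subbundle $E_0$ of a trivial bundle with fibre a large Euclidean ball $B$.
The union $B\times[-2,-1]\cup E_0\times[-1,1]\cup B\times[1,2]$ models the fibrewise suspension and has a section.
One or two such suspensions give $E$.
\end{proof}

For a bundle $X$ of finite spectra over $S^{n+1}$, let $T(X)\in\pi^0_C(S^{n+1})$ be the fibrewise $C$-equivariant trace of $\gamma\colon X^{\wedge q}\to X^{\wedge q}$.
For a bundle of manifolds this trace is the fixed point index \cite{DP,MS}.
The tom Dieck splitting writes $\Sph^C$ as the sum of $\Sigma^\infty BC_+$ and the image of inflation from $C/C_2$.
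We call the first component the \emph{free part}.
Define
\[
\theta_q\colon QS^0\xrightarrow{\ (-)^{\wedge q}\ }\Omega^\infty\Sph^C\xrightarrow{\text{ free part }}Q(BC_+)\longrightarrow QS^0 .
\]
It sends $1$ to $0$, and so induces a homomorphism $\theta_{q*}\colon\pi_nSG\to(\pi_n^s)_{(2)}$.

\begin{lemma}\label{vanishing}
Let $x_{(2)}$ be the $2$-primary component of the class $x$ of Lemma \ref{tube}, or of any class in $\operatorname{im}J$.
Then $\theta_{q*}(x_{(2)})=0$ for large $q$.
\end{lemma}

\begin{proof}
A class in $\operatorname{im}J$ is realized by a thickened linear sphere bundle.
So in both cases we have a bundle $E$ as in Lemma \ref{tube}.
We compute $T(E_+)$ in two ways.

Choose a compactly supported vertical vector field $Z$ on $S^{n+1}\times\R^K$ that points inwards along $\partial E$.
For small $\epsilon>0$, the class $T(E_+)$ is the index on $E^q$ of
\[
y=(y_i)\longmapsto(1-\gamma)y-\epsilon\gamma(Z(y_i))_i .
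\]
Deform each $Z(y_i)$ linearly to $Z(\bar y)$, where $\bar y$ is the mean of the $y_i$.
Since $1-\gamma$ is invertible on the orthogonal complement of the diagonal, the zeros remain the diagonal points at which $Z$ vanishes.
We end at the product of $-\epsilon Z$ with this linear isomorphism, and $1-t\gamma$ deforms the latter to the identity.
Thus $T(E_+)$ is inflated from the trivial group.
Next, $(\Sph\vee\zeta)^{\wedge q}$ is a sum indexed by the subsets of $C$, and $\gamma$ moves all summands but two.
Hence $T(E_+)=1+T(\zeta)$, and the free part of $T(\zeta)$ is zero.

On the other hand, $\zeta^{\wedge q}$ is invertible, with clutching function $(1+x)^{\wedge q}=1+z$ for some $z\in\pi_n\Sph^C$.
So $\gamma$ acts on it by a unit $g\in\pi_C^0(S^{n+1})$, and $T(\zeta)$ is $g$ times the trace of the identity.
The trace of the identity of an invertible object is $\eta$ times its class in the Picard spectrum.
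Here this is $1+\eta z$ (compare \cite{BW}).

To find $g$, note that the fibre of $\zeta^{\wedge q}$ is the sphere of a complex representation of $C$, which extends to $SO(2)$.
Over each hemisphere of $S^{n+1}$, rotate $\gamma$ to the identity.
Over the equator the two homotopies differ by conjugating the clutching function along the circle $SO(2)/C$.
Hence $g=1\pm\mathbf dz$, where $\mathbf d\colon\pi_n\Sph^C\to\pi_{n+1}\Sph^C$ is induced by this circle action.
Thus $T(\zeta)=1\pm(\mathbf d+\eta)z$.

The tom Dieck splitting respects the circle action, which on $BC$ is that of the principal bundle $j\colon BC\to BSO(2)$.
The pullback of this bundle along $j$ is trivial, and the invariantly framed circle has stable fundamental class $(\eta,1)\colon S^1\to S^0\vee S^1$.
So $t_qj_*=\mathbf d+\eta$ on $\pi_n^s(BC_+)$, up to sign.
If $z'$ is the free part of $z$, we conclude that $t_q(j_*z')=0$.
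The class $j_*z'$ depends additively on $x$.
By Lemma \ref{transfer}$(a)$ its $2$-primary component vanishes for large $q$.
Collapsing $BSO(2)$ to a point gives the claim.
\end{proof}

\begin{lemma}\label{injective}
The homomorphism $\theta_{q*}$ is injective on $\pi_n\Cok$.
\end{lemma}

\begin{proof}
By (J2), the self-map $1+\theta_q$ of $SG$ restricts up to homotopy to a self-map $f$ of $\Cok$.
We show that $f$ is an equivalence.

Let $P$ be an elementary abelian $2$-group.
By the Segal conjecture \cite{Ca}, $[BP,SG]=1+\hat I(P)$, where $\hat I(P)$ is the $2$-adically completed augmentation ideal of the Burnside ring.
An element $X$ is determined by its marks $X(H)=|X^H|\in\Z_2$ for $H\leq P$, and these are congruent to one another modulo $2$.
Write $[BP,\Cok]=1+L(P)$.
The set $L(P)$ is compact.
It is closed under subtraction by (J2), applied to $(X,X')\mapsto1+X-X'$.
So it is a $\Z_2$-module.
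It is zero if $|P|\leq2$, because $\hat I(P)$ then injects into $K(BP)$.

We claim that if $Y\in L(H)$ has zero marks on all proper subgroups of $H$, then $Y(H)\in4\Z_2$.
Otherwise we may rescale so that $Y(H)=-2$.
Then $1+Y$ has the same marks as $-\mathrm{id}$ on the sphere $S^{\R[H]}$.
So $1+Y$ factors through $SO$ on every skeleton of $BH$.
By (J1) this forces $Y=0$, a contradiction.

Next we compute the marks of $\theta_q(X)$.
For a finite $(H\times C)$-set $Y$, the number of $H$-invariant free $C$-orbits is
\[
\frac1q\sum_{\phi\colon H\to C}\bigl(Y(H_\phi)-Y(H_\phi C_2)\bigr),
\]
where $H_\phi$ is the graph of the homomorphism $\phi$.
This formula is linear, so it applies to the virtual set $Y=X^{\wedge q}$.
If $H\leq P$ has rank $h$, it gives
\begin{equation}\label{marks}
q\cdot\theta_q(X)(H)=X(H)^q-2^hX(H)^{q/2}+\sum_{[H:H']=2}X(H')^{q/2}.
\end{equation}
By continuity this holds on all of $1+\hat I(P)$.

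Let $X\neq X'$ lie in $1+L(P)$, and let $H$ be minimal such that $t=X(H)$ and $t'=X'(H)$ differ.
Then $h\geq2$, the marks $t,t'$ are odd, and $t\equiv t'\bmod4$.
So $(t^q-t'^q)/q$ has the same $2$-adic valuation as $t-t'$, while $2^h(t^{q/2}-t'^{q/2})/q$ has larger valuation.
By \eqref{marks}, $f_*X$ and $f_*X'$ again agree on the proper subgroups of $H$, and their difference at $H$ has the valuation of $t-t'$.
Thus the iterates of $f_*$ keep any two distinct points of $1+L(P)$ a positive distance apart.

The pointwise closure of the positive iterates contains an idempotent $e$, by the Ellis--Numakura lemma.
As $e(X)=e(eX)$, the previous paragraph gives $X=eX$.
So every $X$ lies in the closure of the compact image of $f_*$, and $f_*$ is surjective on $[BP,\Cok]$.

The homology of $SG$ is spanned by the images of the homology of the spaces $BP$.
This follows from the Barratt--Priddy--Quillen theorem and Quillen's theorem that elementary abelian $2$-subgroups detect the cohomology of symmetric groups \cite{Q1}.
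The same is then true of the retract $\Cok$.
Hence $f$ is surjective in homology, and so bijective, since $\Cok$ has finite type.
Therefore $f$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coker}]
For a smooth bundle of compact manifolds with free integral fibre homology, the index theorem of Dwyer, Weiss and Williams \cite{DWW} says that the fibrewise Euler characteristic in stable cohomotopy maps in $K(\Z)$-theory to the alternating sum of the homology bundles.
For the bundle $E$ of Lemma \ref{tube}, the former is $2+\eta x$ and the latter is constant.
By Lemma \ref{mu}, $x_{(2)}=x'+x''$ with $x'\in\operatorname{im}J$ and $x''\in\pi_n\Cok$.
Lemma \ref{vanishing} gives $\theta_{q*}x''=0$ for large $q$, so $x''=0$ by Lemma \ref{injective}.
Since $\delta$ is odd, $x_\Sigma$ has odd order modulo $\operatorname{im}J$.
\end{proof}

\section{Morse perfection of Kervaire spheres}\label{kervaire}

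In this section $n\equiv1\bmod4$, and we put $d=n+1=2l$ and $N=n+3$.
Let $W^d$ be the plumbing of two copies of the tangent disc bundle of $S^l$.
Its boundary $\Sigma$ is the Kervaire sphere.

\begin{proposition}\label{kerv}
\begin{enumerate}[$(a)$]
\item Suppose that $N$ is not a power of $2$, and let $2^i<2^j$ be the two smallest terms of its binary expansion.
Then $\MP(\Sigma)\leq2^i+2^j-4<n$.
\item If $N$ is a power of $2$ and $\MP(\Sigma)=n$, then $\Sigma$ is standard.
\end{enumerate}
\end{proposition}

We define a self-dual version $I$ of the trace $T$.
A family of special generic functions makes $I$ vanish, while the Arf invariant of $W$ gives it an odd characteristic number.

\subsection{The self-dual trace}
Let $q\geq4$ and $V=C_2\times\Gamma\subset D$.
Regard $\Gamma$-spectra $Y$ as $D$-spectra by inflation along $D\to\Gamma$.
Write $F$ for restriction to $\Gamma$, and $\Phi\colon Y^D\to Y^{D/C_2}$ for geometric $C_2$-fixed points.
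Inflation maps $Y^{D/C_2}$ into the homotopy equalizer of $F,F\Phi\colon Y^D\to Y^\Gamma$.
Let $\cT(Y)$ be the cofibre of this map.
It is an exact functor of $Y$.

If $Y$ is built from free $\Gamma$-cells, isotropy separation identifies $\cT(Y)$ with the fibre of the transfer $Y_{hD}\to Y_{h\Gamma}$.
Put $\PP_m=(S^{m\sigma})_{h\Gamma}$, and recall that $\PP_{-1}$ is the fibre of the transfer $\PP_0\to\Sph$.
Restriction from $D$ to $V$ thus gives a map
\begin{equation}\label{res}
\cT(Y)\longrightarrow\PP_{-1}\wedge Y_{h\Gamma}.
\end{equation}
The cohomology of $\PP_{-1}\wedge\PP_m$ has the basis $a^is^j$, with $i\geq-1$, $j\geq m$ and $|a|=|s|=1$.

Let $B$ be a finite free $\Gamma$-complex and $X$ a bundle of finite spectra over $B$.
Let $X^{[2]}$ be the $\Gamma$-bundle with fibres $X_v\wedge X_{-v}$.
A \emph{form} on $X$ is a $\Gamma$-map $\lambda\colon X^{[2]}\to S^{d\sigma}$ that is a duality pairing on each fibre.

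Let $c\colon S^d\to X^{[2]}$ be a $\Gamma$-map over $B$.
Place a copy of $c$ at each vertex $i\in\Z/q$ of a polygon.
For each edge, pair the factor $X_v$ at $i$ with the factor $X_{-v}$ at $i+1$ by $\lambda$.
This is a $D$-map $S^{d\mathsf C^0}\to S^{d\mathsf C^1}$, where $\mathsf C^*$ denotes the real cochains of the polygon.
Using the exact sequence
\[
0\to\R\to\mathsf C^0\xrightarrow{\ \nabla\ }\mathsf C^1\xrightarrow{\text{ sum }}\sigma\to0,
\]
we desuspend it to a $D$-map $\chi_q\colon S^d\to S^{d\sigma}$ over $B$.
The same construction on a path with $q$ edges, with $c$ at the inner vertices, gives a $\Gamma$-map $\lambda^{(q)}\colon X^{[2]}\to S^{d\sigma}$.
By construction
\[
\Phi\chi_q=\chi_{q/2},\qquad F\chi_q=\lambda^{(q)}\circ c,\qquad\lambda^{(q)}=(\lambda^{(2)})^{(q/2)} .
\]
A homotopy $h\colon\lambda^{(2)}\simeq\lambda$ therefore gives a path from $F\chi_q$ to $F\Phi\chi_q$.
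Together with $\chi_q$ it defines a point
\[
I(X,\lambda)\in\Omega^{\infty+d}\cT\bigl(\mathrm{Map}(B_+,S^{d\sigma})\bigr).
\]
Since $\lambda$ is a duality, $c\mapsto\lambda^{(2)}$ is an equivalence of mapping spectra.
So the space of pairs $(c,h)$ is contractible, and $I$ depends naturally on the form alone.
If $B=\Gamma\times B_0$, then by uniqueness of duals $I$ depends only on $X|_{B_0}$.

\subsection{Vanishing of the trace}
Take two Whitney immersions $S^l\to\R^d$ in general position that meet.
Each has one double point and normal bundle $TS^l$.
Plumbing at one intersection point gives an immersion $\iota$ of $\hat W=W\cup\Sigma\times[0,\infty)$ in $\R^d$.
We use $\iota$ to frame $\hat W$, and to form differences and means of nearby points.

A \emph{block} is a compact codimension zero submanifold $Q\subset\hat W$ with corners, together with a vector field $Z$.
We require $\partial Q$ to consist of two faces $\partial_\pm Q$, possibly disjoint, with $Z$ pointing strictly outwards along $\partial_+Q$ and strictly inwards along $\partial_-Q$.
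Consider a smooth family of blocks over $B$ with $Q_{-v}=Q_v$ and $Z_{-v}=-Z_v$.
Put $X_v=\Sigma^\infty Q_v/\partial_+Q_v$.
For small $\epsilon>0$ let
\begin{equation}\label{lambda}
\lambda(x,y)=y-x-\epsilon Z\bigl(\tfrac{x+y}2\bigr)
\end{equation}
near the diagonal.
We extend $\lambda$ to a map to $S^{d\sigma}$ by collapsing the complement of a small ball around $0$.
There is no zero with $x\in\partial_+Q$ or $y\in\partial_-Q$.
So $\lambda$ is defined on $X^{[2]}$, and it is a form by Atiyah duality.

\begin{lemma}\label{blocks}
For a family of blocks, $I(X,\lambda)$ has a preferred nullhomotopy, natural in $B$.
\end{lemma}

\begin{proof}
Take for $c$ the stable fundamental class $S^d\to Q/\partial Q$ followed by the diagonal.
Composing with $c$ amounts to integration over $Q$.
So $\lambda^{(2)}(x,z)$ is the integral over $y$ of $(\lambda(x,y),\lambda(y,z))$.
Deform this pair linearly to
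\[
\Bigl(y-x-\tfrac\epsilon2Z\bigl(\tfrac{x+z}2\bigr),\ z-y-\tfrac\epsilon2Z\bigl(\tfrac{x+z}2\bigr)\Bigr).
\]
At every zero of the homotopy, $x\to y$ and $y\to z$ are \emph{steps}.
By this we mean displacements by $t(Z+O(\epsilon))$ with $\epsilon/2\leq t\leq\epsilon$.
So the boundary conditions hold throughout, and $y$ stays in the interior of $Q$.
The final pair has sum $\lambda(x,z)$ and half-difference $y-\frac{x+z}2$, so its integral over $y$ is $\lambda(x,z)$.
This defines $h$.

Call a map on the configurations $x\in Q^q$ near the diagonal \emph{admissible} if it has the form $\nabla x-G(x)$, where $G$ is $C^1$-small and equals $t(Z,\dots,Z)$ on the diagonal for some $t>0$.
The $\Gamma$-equivariant admissible maps form a convex set.
At a zero, the component orthogonal to the diagonal gives $\|\nabla x\|\leq O(\epsilon)\|x-\bar x\|$, so $x$ is diagonal.
Hence all admissible maps have the same zeros, namely those of $Z$.

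If $G=t(Z(\bar x),\dots,Z(\bar x))$ for a weighted mean $\bar x$, call the map \emph{split}.
A split map is the product of a positive multiple of $-Z$ with the isomorphism induced by $\nabla$.
So its integral is canonically the index $\chi$ of $-Z$.

The class $\chi_q$ is the integral of a $D$-equivariant admissible map.
The straight line to a split map with equal weights identifies $\chi_q$ with the inflation of $\chi$.
On $C_2$-fixed points it does the same for $\chi_{q/2}$.

It remains to compare the path $F\chi_q\simeq F\chi_{q/2}$ with the constant path at $\chi$.
Subdividing each edge and halving $G$ embeds the admissible maps for $q/2$ in those for $q$.
This preserves integrals, and it takes split maps to split maps.
The path given by $h$ runs through admissible maps.
By convexity it deforms, together with the two straight lines, to a path of split maps, along which the integral is constantly $\chi$.
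Thus $(\chi_q,h)$ is inflated, which is the desired nullhomotopy.
\end{proof}

Let $X_0\simeq S^l\vee S^l$ be the fibre of $\Sigma^\infty W_+\to\Sph$.
Formula \eqref{lambda} with $\epsilon=0$ defines a $\Gamma$-map $W\times W\to S^{d\sigma}$.
Its restriction $\lambda_0$ to $X_0\wedge X_0$ induces the intersection pairing.
So $\lambda_0$ is a constant form over any $B$.

\begin{lemma}\label{null}
If $\MP(\Sigma)\geq k$, then $I(X_0,\lambda_0)$ vanishes over $B=S^{k+1}$.
\end{lemma}

\begin{proof}
Normalize the family $\eta_v$, $v\in S^k$, so that $\eta_v$ has mean zero and $|\eta_v|<1$.
With $t$ the collar coordinate, put
\[
W_v=W\cup\{t\leq1+\eta_v\},\qquad Q_v=W_v\cap W_{-v}.
\]
The hypersurfaces $\partial W_{\pm v}$ meet transversally.
By a partition of unity, choose $Z_v=-Z_{-v}$ pointing inwards along $\partial W_v$ and outwards along $\partial W_{-v}$.
Then the $Q_v$ form a family of blocks, and $\partial_+Q_v\cong\{\eta_v\geq0\}$ is a disc.
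So the inclusion $W\subset Q_v$ induces an equivalence $X_0\to X_v$.
Letting $\epsilon\to0$ makes it an equivalence of forms.
Lemma \ref{blocks} now gives a nullhomotopy of $I(X_0,\lambda_0)$ over the equator $S^k$.

We must extend it over the free cell $\Gamma\times D^{k+1}$.
On the boundary of this cell it is a map $o\colon S^k\to\mathcal P$, where $\mathcal P$ is the space of nullhomotopies of $I(X_0)$ over a single free orbit.
The space $\mathcal P$ is equivalent to an infinite loop space.
We will show that $o$ factors up to homotopy through
\[
S^k\xrightarrow{\ v\mapsto p_+(\eta_v)\ }\Sigma\subset W .
\]
Since $W$ is framed, the inclusion $\Sigma\to W$ is stably nullhomotopic.
So $o$ is then nullhomotopic, as required.

To compute $o$ we may deform the blocks without regard to symmetry.
The closure of $W_v\setminus Q_v$ is $L_v=\{|t-1|\leq\eta_v\}$, and $Z_v$ points strictly into it.
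For $0<\epsilon'\ll\epsilon$ consider the smooth disc
\[
\Delta_v=\bigl\{\sqrt{(t-1)^2+\epsilon'^2}\leq\eta_v\bigr\}\subset L_v
\]
and the block $Q'_v=W_v\setminus\operatorname{int}\Delta_v$, with $\partial_+Q'_v=\partial\Delta_v$.
Write $X_\pm=Q_v/\partial_\pm Q_v$, and define $X'_\pm$ likewise.
Collapse and inclusion give equivalences of pairs of spaces
\[
(X_+,X_-)\longrightarrow(X_+,X'_-)\longleftarrow(X'_+,X'_-).
\]
Every step that starts in $L_v$ ends in $\operatorname{int}\Delta_v$.
Hence the formulas for $\lambda$, $c$ and $h$ are defined on all three pairs and commute with these maps.
The nullhomotopies of Lemma \ref{blocks} involve only a neighbourhood of the zeros of $Z_v$ in $Q_v$, so they agree as well.
We may therefore compute $o$ from $Q'_v$ and the equivalence $X_0\to\Sigma^\infty W_v/\Delta_v$.

Now enlarge $W_v$ to $W'=W\cup\{t\leq3\}$.
Shrink $\Delta_v$, by increasing $\epsilon'$, to a small ball around $(p_+(\eta_v),1)$, and slide this ball to $(p_+(\eta_v),0)$.
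The vector fields can be carried along, since they are subject to convex conditions.
We arrive at the pullback of a family of blocks parametrized by $y\in W$, namely the complements in $W'$ of small balls $\Delta(y)$ around $y$.
The maps $X_0\to\Sigma^\infty W'/\Delta(y)$ are equivalences for all $y\in W$.
So Lemma \ref{blocks} provides the factorization of $o$.
\end{proof}

\subsection{The Arf invariant}

\begin{lemma}\label{arf}
There is a class $\kappa\in\pi_d\cT(E\Gamma_+\wedge S^{d\sigma})$ that maps to $I(X_0,\lambda_0)$ over every $B$, and whose image in $\pi_d(\PP_{-1}\wedge\PP_d)$ pairs nontrivially with $a^{-1}s^{d+1}$.
\end{lemma}

\begin{proof}
Let $K\simeq W$ be the union of the two core spheres.
The globally defined $\Gamma$-map $(x,y)\mapsto\iota(y)-\iota(x)$ on $K\times K$ is homotopic to the constant map $0$, so it is null on $X_0\wedge X_0$.
Its zero set consists of the diagonal, which contributes $\lambda_0$, and one free orbit for each double point.
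Hence $\lambda_0$ is the transfer of a nonequivariant map $b\colon X_0\wedge X_0\to S^d$.

View $b$ as an integer matrix.
Its diagonal entries are $\pm1$, and $b-b^T$ is unimodular, so $\det b$ is odd.
Let $b'\colon S^d\to X_0\wedge X_0$ correspond to $b$ under the equivalence $c\mapsto\lambda_0^{(2)}$.
Then we may take $c$ to be the transfer of $b'$, and $h$ exists already over a point.
Under the duality, the summands $b'$ and $-b'^T$ of $c$ act on $H_l(X_0;\Z)$ as operators $A$ and $1-A$ with $\tr A=1$ and $\det A=\det b$.
Thus $A(1-A)=\det b$.

Being transfers, $c$ and $\lambda_0$ lift to $\Gamma$-maps
\[
\tilde c\colon S^d\to\Gamma_+\wedge X_0^{[2]},\qquad\tilde\lambda\colon X_0^{[2]}\to\Gamma_+\wedge S^{d\sigma}.
\]
So $\chi_q$ lifts to $\tilde\chi\colon S^d\to\Omega_+\wedge S^{d\sigma}$, where $\Omega$ is the $D$-set of all ways to attach a sign to each vertex and edge of the polygon.
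A reflection reverses the signs on its axis, so it has no fixed point in $\Omega$.
Hence the spaces of $D$-maps, $V$-maps and $\Gamma$-maps from $\Omega$ to $E\Gamma$ are contractible.

Push $\tilde\chi$ forward along such a $D$-map.
After restriction to $\Gamma$, this map deforms to the sign $e_1\colon\Omega\to\Gamma\subset E\Gamma$ at the vertex $0$.
Pushed forward along $e_1$, the classes $F\tilde\chi$ and $F\Phi\tilde\chi$ become $(1\wedge\lambda_0^{(q)})\tilde c$ and $(1\wedge\lambda_0^{(q/2)})\tilde c$.
These are joined by the path induced by $h$.
This defines $\kappa$, and collapsing $E\Gamma$ recovers $I(X_0,\lambda_0)$.

To compute the restriction of $\kappa$ to $V$ we may use any $V$-map $\Omega\to E\Gamma$.
Let $e_1,e_2,f_1,f_2$ be the signs at the vertices $0,q/2,q/4,3q/4$.
The generators of $C_2$ and $\Gamma$ send them to $(e_2,e_1,f_2,f_1)$ and $(-e_1,-e_2,-f_2,-f_1)$.
So the following is a $V$-map $\Omega\to\Gamma$:
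\[
\mu=\begin{cases}e_1&\text{if }e_1=e_2,\\ f_1&\text{if }e_1\neq e_2,\ f_1=f_2,\\ e_1f_1&\text{otherwise.}\end{cases}
\]
It agrees with $e_1$ on $\Omega^{C_2}$.
Join $\mu$ to $e_1$ in $S^1\subset E\Gamma$ by a half turn wherever they differ.
Then the image of $\kappa$ comes from the cells of dimension $d$ and $d+1$ of $\PP_d$.

Its value on $a^{-1}s^{d+1}$ is its component on the upper cell, an element of $\pi_{-1}\PP_{-1}=\Z/2$.
This is the total degree of the components of $\tilde\chi$ with $e_1=1$ and $\mu=-1$, that is, with $e_1=1$ and $e_2=f_1=-1$.
Summing over all other signs restores $c$ and $\lambda_0$ at those places.
So the total degree is, up to sign, the trace of $A(1-A)$ times $A$ or $1-A$.
This is $\det b$, which is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kerv}]
Let $\MP(\Sigma)\geq k$.
There is a cofibre sequence
\[
E\Gamma_+\wedge S^{(d-k-2)\sigma}\to E\Gamma_+\wedge S^{d\sigma}\to\mathrm{Map}(S^{k+1}_+,S^{d\sigma}).
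\]
By Lemmas \ref{null} and \ref{arf}, $\kappa$ lifts to $\pi_d\cT$ of the first term.
Let $z\in\pi_d(\PP_{-1}\wedge\PP_{d-k-2})$ be the image of the lift under \eqref{res}, and put
\[
z_u=\langle a^{u-1}s^{N-1-u},z\rangle,\qquad0\leq u\leq k+3 .
\]
Then $z_0=1$.
On a spherical class, an operation $Sq^m$ on the first factor may be replaced by its conjugate on the second.
The conjugate of $Sq^m$ sends $s^{e-m}$ to $\binom{-e-1}{m}s^e$.
Therefore
\begin{equation}\label{steenrod}
\binom{u-1}{m}z_{u+m}=\binom{u-N}{m}z_u\qquad(u+m\leq k+3).
\end{equation}
Taking $u=0$ gives $z_m=\binom{-N}{m}$.

$(a)$ Suppose that $k+3\geq2^i+2^j$, and take $u=2^i$ and $m=2^j$.
The left side of \eqref{steenrod} is zero.
The right side is one, because $-N$ is an odd multiple of $2^i$ and $2^i-N$ is an odd multiple of $2^j$.
This contradiction proves $(a)$.

$(b)$ Now $k=n$, and we have $z_N=1$ and $z_m=0$ for $0<m<N$.
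The image of $z$ in $\pi_d(\PP_0\wedge\PP_{-1})=\pi_d(BV^{-\sigma})$ is a transfer from $BD^{-\sigma}$.
Take $q$ large.
By Lemma \ref{transfer}$(b)$, this image is $t_2$ of the class of a closed framed manifold $Y^d$ with a plane bundle $\omega$.

In cohomology $t_2$ sends $gs^{-1}$ to the integral of $g$ along the circle bundle $BV\to BO(2)$.
The class $a$ has integral $1$, while $w_1$ and $w_2$ pull back to $s$ and $a(a+s)$.
The values of the $z_m$ therefore show that $w_2(\omega)^l[Y]=1$, and that all characteristic numbers of $\omega$ divisible by $w_1$ vanish.
For the oriented bundle $\tau=\omega\oplus\det\omega$ of rank three, it follows that
\begin{equation}\label{numbers}
w_2(\tau)^l[Y]=1,\quad\text{and all numbers of $\tau$ divisible by $w_3$ vanish.}
\end{equation}
We show that some framing of $Y$ has Kervaire invariant one.

The Kervaire invariant is the Arf invariant of Browder's quadratic function $\varphi$ on $H^l(Y)$ \cite{Br}.
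We use its description $\varphi(y)=\langle Py,\psi\rangle$ (see \cite{R,CR}).
Here $P$ is the external Steenrod square, and $\psi\in\pi_d^s((Y\wedge Y)_{h\Gamma})$ is the Hopf invariant of the stable fundamental class.
On the transfer $[y\otimes y']$ of $y\otimes y'$, the class $\psi$ takes the value $yy'[Y]$.
Let $x\in H^{l-1}(Y)$, and let $e$ generate $H^1(B\Gamma)$.
As $l-1$ is even,
\[
Sq^1(ePx)=e^2Px,\qquad Sq^2Px=P(Sq^1x)+\tbinom{l-1}2e^2Px+[x\otimes Sq^2x].
\]
Both left sides vanish on the spherical class $\psi$.
Hence
\begin{equation}\label{bockstein}
\varphi(Sq^1x)=(x\,Sq^2x)[Y].
\end{equation}

By Brown's formula \cite{Bn,JR}, twisting the framing by $g\colon Y\to O$ changes the Kervaire invariant by $\varphi(g^*\Omega v_{l+1})$, where $\Omega v_{l+1}$ is the cohomology suspension of the Wu class.
Since $l+1$ is a power of $2$, we have $\Omega v_{l+1}=\Omega w_{l+1}$.
Let $g$ be given by the automorphism $-1$ of $\tau$.
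By the splitting principle, $g^*\Omega w_{l+1}$ is the $l$-th power sum $p_l$ of the Stiefel--Whitney roots of $\tau$.

In $H^*(BSO(3))=\Z/2[w_2,w_3]$, Newton's identity reads $p_l=w_3\bar w_{l-3}$, where $\bar w=(1+w_2+w_3)^{-1}$.
Since $Sq^1p_l=p_{l+1}=p_1^{l+1}=0$, we get $Sq^1\bar w_{l-3}=0$.
So $p_l=Sq^1x$ for $x=w_2\bar w_{l-3}$.
Modulo $w_3$ we have $x\equiv w_2^{(l-1)/2}$, and this exponent is odd.
Thus $x\,Sq^2x\equiv w_2^l$.
By \eqref{numbers} and \eqref{bockstein}, $\varphi(p_l)=1$.
So one of the two framings of $Y$ has Kervaire invariant one, and $\Sigma$ is standard.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Proposition \ref{subgroups} gives $(i)$, and shows that every homotopy sphere of odd order has Morse perfection $n$.

Conversely, let $\Sigma\in M^n_n$.
Its $2$-primary component $\Sigma'$ is a multiple of $\Sigma$, so it lies in $M^n_n$ by $(i)$.
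By Proposition \ref{coker}, $\Sigma'\in bP_{n+1}$.
For even $n$ this group is zero.
For $n\equiv3\bmod4$, Theorem \ref{weiss} shows that $\Sigma'=0$.
For $n\equiv1\bmod4$, Proposition \ref{kerv} shows the same.
Hence $\Sigma$ has odd order. \qed

\section{Applications}\label{applications}

Theorem \ref{main} strengthens the second inequality of Theorem \ref{wrazidlo}, which is the case $j=0$, $\Sigma''=S^n$ of the following.

\begin{corollary}
If $\Sigma=2^j\Sigma'+\Sigma''$ in $\Theta_n$ and $\Sigma''$ has odd order, then
\[
\MP(\Sigma)\geq\min\{(\text{fold perfection of }\Sigma')-1+j,\ n-1\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{wrazidlo} to $\Sigma'$, double $j$ times using Theorem \ref{main}$(i)$, and add $\Sigma''\in M^n_n$.
\end{proof}

The first question of Problem \ref{problem} has a negative answer.

\begin{corollary}
For every exotic sphere of odd order, the two sides of the second inequality of Theorem \ref{wrazidlo} differ by at least $5$.
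Such spheres exist in every dimension $4m-1\geq7$.
\end{corollary}

\begin{proof}
An exotic $n$-sphere has fold perfection at most $n-4$ by Saeki \cite[(5.3.4)]{S}, while one of odd order has Morse perfection $n$.
The order of $bP_{4m}$ is divisible by $2^{2m-1}-1$ \cite{KM}.
\end{proof}

\begin{example}
The Milnor sphere $\Sigma_M$ generates $\Theta_7\cong\Z/28$ and has Morse perfection $1$ \cite[p.~390]{W}.
By Theorem \ref{main}, $\MP(j\Sigma_M)=1$ for odd $j$, and $\MP(j\Sigma_M)=7$ if $4$ divides $j$.
The seven remaining spheres have a common Morse perfection between $2$ and $6$.
\end{example}

\begin{remark}
Proposition \ref{kerv}$(a)$ shows that the Kervaire sphere is exotic unless $n+3$ is a power of $2$.
This recovers Browder's restriction \cite{Br} on the dimensions of framed manifolds of Kervaire invariant one.
Part $(b)$ does not use the solution of the Kervaire invariant problem.
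\end{remark}

\begin{remark}
Theorem \ref{main} identifies the last group $M^n_n$ of the filtration and the odd-primary part of every $M^n_k$.
We have not determined the $2$-primary parts of the intermediate groups.
\end{remark}

\end{document}
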